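\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\d{\partial}
\def\eps{\varepsilon}
\def\A{\mathbf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm{i}\mkern1mu}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A Short Proof of the Stability of Damped Cnoidal Waves]{A Short Proof of the Stability of Cnoidal Waves for the Damped Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing cubic Schr\"odinger equation on the circle, with a linear damping of strength $\eps$. Antonelli and Shakarov proved that an even, half-anti-periodic solution starting $\eps$-close to a cnoidal wave follows the cnoidal family for all times, with a relative error $O(\sqrt\eps)$ in $H^1$. We give a short, self-contained proof, which also lowers the error to $O(\eps)$.
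\newline
The main point is an exact identity, which writes the energy in excess of the cnoidal wave as a sum of two squares. It gives coercivity at any distance from the wave, with no spectral theory. One application of Gronwall's lemma, to an energy corrected as in adiabatic theory, then concludes.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the damped nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
\begin{cases}
\ii\d_t\psi+\d_{xx}\psi+|\psi|^2\psi+\ii\eps\psi=0,\\
\psi(0)=\psi_0\in H^1(\T),
\end{cases}
\end{equation}
where $\T=\R/2\pi\mathbb Z$ and $\eps>0$. It describes wave trains subject to a uniform loss, for example on deep water \cite{Segur}. The mass and the energy
\begin{equation*}
M[\psi]=\frac12\int_0^{2\pi}|\psi|^2dx,\qquad
E[\psi]=\int_0^{2\pi}\frac12|\d_x\psi|^2-\frac14|\psi|^4\,dx
\end{equation*}
of the solution $\psi\in C([0,\infty),H^1)\cap C^1([0,\infty),H^{-1})$ obey the balance laws
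\begin{equation}\label{eq:balance}
m(t):=M[\psi(t)]=m_0e^{-2\eps t},\qquad
\frac{d}{dt}E[\psi]=-\eps\big(\|\d_x\psi\|_{L^2}^2-\|\psi\|_{L^4}^4\big).
\end{equation}
As usual, these follow by differentiation for $H^2$ data, and extend to $H^1$ data by continuous dependence; see \cite{Ca03} for the Cauchy theory.
\newline
When $\eps=0$, there are standing waves $e^{\ii\omega t}Q_m(x)$, where $Q_m$ is the cnoidal profile of mass $m>0$, recalled in \eqref{eq:Q}. This profile lies in the space
\begin{equation*}
\A=\{u\in H^1(\T):\ u(-x)=u(x),\ u(x+\pi)=-u(x)\}
\end{equation*}
of even, half-anti-periodic functions, which is preserved by \eqref{eq:nls}. It minimizes the energy among half-anti-periodic functions of mass $m$, and it is orbitally stable in that class under the undamped flow \cite{GuCoTs17,GaHa07}.
\newline
For small $\eps>0$, Antonelli and Shakarov \cite[Theorem 1.1]{AnSh22} showed that a solution in $\A$ which starts within distance $\eps$ of $Q_{m_0}$ stays within distance $C\sqrt\eps e^{-\eps t}$ of $Q_{m(t)}$, up to a phase. Their proof, based on Weinstein's method \cite{We86}, overcomes two difficulties. The first is the coercivity of $E[\psi]-E[Q_m]$, uniformly as $m\to0$. They obtain it near $Q_m$ from the spectra of the two linearized operators, a slope condition and a constrained minimization. The second is that the time derivative of this quantity contains a term which is linear in the perturbation. For this they construct a corrected profile by the implicit function theorem, prove coercivity again around it, estimate the derivative of the phase, and use a bootstrap up to time $\eps^{-3/2}$, followed by a separate argument for later times.
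\newline
We settle the first difficulty by an identity. Let $u$ and $q$ be the solution and the cnoidal wave, normalized in $L^2$, and let $F(x)=\int_0^x(|u|^2-q^2)\,dy$. Then
\begin{equation}\label{eq:intro}
\frac{E[\psi]-E[Q_m]}{m}=\int_0^{2\pi}\Big|\d_xu-\frac{\d_xq}{q}u+mFu\Big|^2dx
+m\big(\d_xq(\tfrac\pi2)\big)^2\int_0^{2\pi}\frac{F^2}{q^2}\,dx.
\end{equation}
There is no remainder, so the resulting coercivity is global and no bootstrap is needed. As for the second difficulty, the linear term is, up to quadratic errors, the time derivative of an explicit phase-invariant quantity, which we subtract from the energy. This leads to the following result.

\begin{theorem}\label{thm:main}
For every $m_0>0$ there are constants $C,\eps^*>0$, depending only on $m_0$, with the following property. Let $\eps>0$, let $\psi_0\in\A$ have mass $m_0$, let $\psi\in C([0,\infty),\A)$ solve \eqref{eq:nls}, and set
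\begin{equation*}
\delta=\inf_{\gamma_0\in[0,2\pi)}\|Q_{m_0}-e^{\ii\gamma_0}\psi_0\|_{H^1}.
\end{equation*}
Then there is a real function $\gamma$ such that, for all $t\geq0$,
\begin{equation}\label{eq:result}
\|Q_{m(t)}-e^{\ii\gamma(t)}\psi(t)\|_{H^1}\leq C(\delta+\eps)e^{-\eps t}.
\end{equation}
If $\delta\leq\eps<\eps^*$, then one can take $\gamma\in C^1(\R;\R)$, and the right-hand side is at most $C\sqrt\eps e^{-\eps t}$.
\end{theorem}

The last sentence is \cite[Theorem 1.1]{AnSh22}. Estimate \eqref{eq:result} is stronger: it is linear in $\eps$, and it requires no smallness of $\delta$ or $\eps$. The proof uses only the equation, the laws \eqref{eq:balance} and the definition of the function $\cn$.
\newline
Let us indicate where the ingredients come from. The correction of the energy is the one associated with Kato's adiabatic generator \cite{Ka50}. The closest work is that of Bachmann and Schraven \cite{BaSc26} on the repulsive Gross--Pitaevskii equation in a slowly varying trap. The analogues of formula \eqref{eq:Lsigma}, of the functional \eqref{eq:Lambda} and of the final Gronwall argument are all in the first step of their proof, and we claim no novelty for this scheme. We only carry it out by direct differentiation, without their moving frame. In their setting the last term of \eqref{eq:Lsigma} has a plus sign, so that coercivity follows at once from a linear gap. Here the sign is unfavorable and the mass is arbitrary, which is why \eqref{eq:intro} is needed. We are not aware of an earlier occurrence of this identity. It combines Jacobi's ground state substitution with a completion of squares in the manner of Bogomol'nyi \cite{Bo76}. It was suggested by the use of the cumulative mass as a variable, as in the proof of a sharp interpolation inequality on the line by Benguria and Loss \cite{BeLo04}. Trading the damping for a time-dependent coupling is a standard device, see e.g.\ \cite{Segur}.
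\newline
Among results on related models, Derks and van Groesen \cite{DeGr96} obtained a relative error of the order of the damping for cnoidal waves of the KdV equation. Damped periodic waves are studied asymptotically and numerically in \cite{AbAbAn08}. Shakarov \cite{Sh26} uses a normalized and corrected energy for the NLS equation with nonlinear damping, near homogeneous solutions. An adiabatic theorem for small ground states, based on dispersive estimates, is proved in \cite{GaGr17}.
\newline
Section \ref{sec:prel} collects elementary facts on the cnoidal profiles. In Section \ref{sec:lyap} we prove \eqref{eq:intro} and the coercivity of the Lyapunov functional. In Section \ref{sec:corr} we correct this functional and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}
We fix $m_0>0$ and consider masses $m\in(0,m_0]$. The constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ depend on $m_0$ only.

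\subsection{Periodic spaces}
Integrals without limits are over $\T$. We write $(f,g)=\re\int f\bar g$, also for the duality between $H^{-1}$ and $H^1$. Every $u\in\A$ vanishes at $\pi/2$, since $u(\pi/2)=-u(-\pi/2)=-u(\pi/2)$. The integrands in Lemma \ref{lem:gap} and Proposition \ref{prop:squares} are even and $\pi$-periodic, so that $\int=4\int_0^{\pi/2}$ for them.

\subsection{Jacobi elliptic functions}
For $k\in[0,1)$, one defines
\begin{equation}\label{eq:cn}
\cn(y,k)=\cos\phi,\qquad\text{where}\quad y=\int_0^\phi\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}},
\end{equation}
and one denotes by $K$ the value of $y$ at $\phi=\pi/2$. Thus $\cn$ is even, changes sign under translation by $2K$, decreases from $1$ to $0$ on $[0,K]$, and satisfies $(\d_y\cn)^2=(1-\cn^2)(1-k^2+k^2\cn^2)$. With $\nu=2K/\pi$, the cnoidal wave is
\begin{equation}\label{eq:Q}
Q_m(x)=\sqrt2\,k\nu\cn(\nu x,k),
\end{equation}
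where $k$ is determined by $M[Q_m]=m$. By the change of variable \eqref{eq:cn}, this condition reads
\begin{equation*}
m=k^2\mu,\qquad \mu=4\nu\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{1-k^2\sin^2\theta}}.
\end{equation*}
We work with the normalized profile
\begin{equation*}
q=q_m=\frac{Q_m}{\sqrt{2m}}=a\cn(\nu x,k),\qquad a=\frac{\nu}{\sqrt\mu},\qquad \|q\|_{L^2}=1.
\end{equation*}
Since $ma^2=k^2\nu^2$, the equation for $\cn$ and its derivative give
\begin{equation}\label{eq:ode}
(\d_xq)^2=b+\omega q^2-mq^4,\qquad \d_{xx}q=\omega q-2mq^3,
\end{equation}
where $\omega=\nu^2(2k^2-1)$ and $b=a^2\nu^2(1-k^2)>0$. In particular, $q$ is positive and decreasing on $[0,\pi/2)$, and has a simple zero at $\pi/2$, where $(\d_xq)^2=b$. The normalization removes the singularity of the family at zero mass.

\begin{lem}\label{lem:smooth}
The modulus $k$ increases with $m$. The functions $\omega(m)$ and $q_m(x)$ are smooth for $m\in[0,\infty)$ and $x\in\T$. In particular, each of their derivatives is bounded for $m\leq m_0$.
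\end{lem}

\begin{proof}
By \eqref{eq:cn}, the functions $\cn$, $\nu$, $\mu$, and hence $\omega$ and $q$, are smooth in the space variable and in $\kappa=k^2\in[0,1)$. Moreover $\mu$ is positive and increasing in $\kappa$, and tends to infinity as $\kappa\to1$. So $m=\kappa\mu$ satisfies $dm/d\kappa\geq\mu>0$, and $\kappa\mapsto m$ is a diffeomorphism of $[0,1)$ onto $[0,\infty)$.
\end{proof}

\subsection{The linear operator}
We need only the operator
\begin{equation*}
L=-\d_{xx}+\omega-2mq^2,\qquad Lq=0.
\end{equation*}
For $u\in\A$ we use the orthogonal decomposition
\begin{equation}\label{eq:dec}
u=\alpha q+w,\qquad \alpha=\int uq\in\mathbb C,\qquad \int wq=0.
\end{equation}
Away from the zeros of $q$, we also set $h=\d_xq/q$ and $Du=\d_xu-hu=q\,\d_x(u/q)$. By \eqref{eq:ode},
\begin{equation}\label{eq:h}
\d_xh+h^2=\omega-2mq^2,\qquad -\d_xh=mq^2+\frac{b}{q^2}.
\end{equation}
Note that $h(0)=0$ and that $(\frac\pi2-x)h(x)$ is bounded on $[0,\pi/2)$.

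\begin{lem}\label{lem:gap}
For every $u\in\A$ we have $\|Du\|_{L^2}^2=(Lu,u)\simeq\|w\|_{H^1}^2$.
\end{lem}

\begin{proof}
The first equation in \eqref{eq:h} gives
\begin{equation*}
|Du|^2=|\d_xu|^2+(\omega-2mq^2)|u|^2-\d_x(h|u|^2).
\end{equation*}
The function $h|u|^2$ vanishes at $0$, and it tends to zero at $\pi/2$ because $|u(x)|^2\leq(\frac\pi2-x)\int_x^{\pi/2}|\d_xu|^2$. Integrating over $(0,\pi/2)$ proves the equality. Next, as $q$ decreases, for $0\leq x<\pi/2$ we have
\begin{equation*}
\Big|u(x)-\frac{u(0)}{q(0)}q(x)\Big|=\Big|\int_0^x\frac{q(x)}{q(y)}Du(y)\,dy\Big|\lesssim\|Du\|_{L^2}.
\end{equation*}
Since $\alpha q$ is the multiple of $q$ closest to $u$ in $L^2$, it follows that $\|w\|_{L^2}^2\lesssim(Lu,u)$. We conclude by observing that $(Lu,u)=(Lw,w)=\|\d_xw\|_{L^2}^2+O(\|w\|_{L^2}^2)$.
\end{proof}

\section{Global Lyapunov control around the cnoidal wave}\label{sec:lyap}
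For $u\in\A$ with $\|u\|_{L^2}=1$, we define
\begin{equation*}
H_m[u]=\frac{E[\sqrt{2m}\,u]}{m}=\int|\d_xu|^2-m|u|^4,\qquad
\cL=H_m[u]-H_m[q],\qquad \sigma=|u|^2-q^2.
\end{equation*}
Expanding $\sigma^2$, we find $(Lu,u)-m\|\sigma\|_{L^2}^2=H_m[u]+\omega-m\int q^4$. The left-hand side vanishes for $u=q$, and therefore
\begin{equation}\label{eq:Lsigma}
\cL=(Lu,u)-m\|\sigma\|_{L^2}^2.
\end{equation}
We now show that the negative term never takes away more than the fraction $k^2$ of the positive one.

\begin{prop}\label{prop:squares}
Let $u\in\A$ with $\|u\|_{L^2}=1$, and let $F(x)=\int_0^x\sigma\,dy$. Then
\begin{equation}\label{eq:squares}
\cL=\|Du+mFu\|_{L^2}^2+mb\,\|F/q\|_{L^2}^2\geq(1-k^2)(Lu,u).
\end{equation}
Consequently,
\begin{equation}\label{eq:coer}
\cL\simeq\|w\|_{H^1}^2.
\end{equation}
\end{prop}

\begin{proof}
The function $F$ is $C^1$ and vanishes at $0$. It also vanishes at $\pi/2$, because $u$ and $q$ have the same norm. Hence $F/q$ and $hF$ are bounded. On $(0,\pi/2)$ we have $\d_x\sigma-2h\sigma=2\re(\bar u\,Du)$. Together with the second equation in \eqref{eq:h}, this gives
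\begin{align*}
\d_x\Big(F\sigma-hF^2+\frac m3F^3\Big)
&=\sigma^2+F(\d_x\sigma-2h\sigma)+(m\sigma-\d_xh)F^2\\
&=\sigma^2+2F\re(\bar u\,Du)+mF^2|u|^2+b\frac{F^2}{q^2}.
\end{align*}
The left-hand side has zero integral over $(0,\pi/2)$, so that
\begin{equation*}
-\|\sigma\|_{L^2}^2=2(Du,Fu)+m\|Fu\|_{L^2}^2+b\|F/q\|_{L^2}^2.
\end{equation*}
Inserting this and $(Lu,u)=\|Du\|_{L^2}^2$ in \eqref{eq:Lsigma}, we obtain the equality in \eqref{eq:squares}.
\newline
Since $\int F^2\sigma=\frac13\int\d_x(F^3)=0$ and $|q|\leq a$, we have $\|Fu\|_{L^2}=\|Fq\|_{L^2}\leq a^2\|F/q\|_{L^2}$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation*}
\|Du\|_{L^2}^2\leq\big(\|Du+mFu\|_{L^2}+ma^2\|F/q\|_{L^2}\big)^2
\leq\Big(1+\frac{ma^4}{b}\Big)\cL=\frac{\cL}{1-k^2}.
\end{equation*}
This proves \eqref{eq:squares}. As $k\leq k(m_0)<1$, and $\cL\leq(Lu,u)$ by \eqref{eq:Lsigma}, Lemma \ref{lem:gap} yields \eqref{eq:coer}.
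\end{proof}

Now let $\psi$ be as in Theorem \ref{thm:main}. From here on $m=m(t)$, so that $\dot m=-2\eps m$, and all the quantities above are evaluated at
\begin{equation}\label{eq:u}
u(t)=\frac{e^{-\ii\Omega(t)}\psi(t)}{\sqrt{2m(t)}},\qquad \Omega(t)=\int_0^t\omega(m(s))\,ds.
\end{equation}
In these variables, \eqref{eq:nls} and \eqref{eq:balance} become
\begin{equation}\label{eq:ueq}
\ii\d_tu=Lu-2m\sigma u,\qquad \|u\|_{L^2}=1,\qquad \frac d{dt}H_m[u]=-\dot m\int|u|^4.
\end{equation}
Let $p=\d_mq$. Differentiating $\|q\|_{L^2}=1$ and $Lq=0$ with respect to $m$, we get
\begin{equation}\label{eq:p}
\int pq=0,\qquad Lp=2q(q^2+2mqp)-\omega'(m)q.
\end{equation}
By \eqref{eq:ode}, $\frac d{dm}H_m[q_m]=-\int q^4-2\omega\int pq=-\int q^4$. Hence
\begin{equation}\label{eq:Ldot}
\dot\cL=-\dot m\int(|u|^4-q^4)=-\dot m\Big(2\int q^2\sigma+\|\sigma\|_{L^2}^2\Big).
\end{equation}
The term $\int q^2\sigma$ is of first order in $w$, and it remains to remove it.

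\section{The corrected functional and the error bound}\label{sec:corr}
With $\alpha$ and $w$ as in \eqref{eq:dec}, we set
\begin{equation*}
\beta=\int up=\int wp,\qquad G=\im(\bar\alpha\beta),\qquad \rho=2q\re(\bar\alpha w).
\end{equation*}
By Lemma \ref{lem:smooth}, the functions $\alpha$, $\beta$ and $G$ are $C^1$ in time. From $|\alpha|^2+\|w\|_{L^2}^2=1$ we get $|\alpha|\leq1$, $\|w\|_{L^2}\leq1$ and $\sigma=\rho+|w|^2-\|w\|_{L^2}^2q^2$. Thus \eqref{eq:coer} and the embedding $H^1\subset L^\infty$ give, with no smallness assumption,
\begin{equation}\label{eq:sizes}
|G|\leq|\beta|\lesssim\sqrt\cL,\qquad \|\sigma\|_{L^2}\lesssim\sqrt\cL,\qquad \|\sigma-\rho\|_{L^1}\lesssim\cL.
\end{equation}

\begin{lem}\label{lem:G}
For all $t\geq0$ we have $\dot G=-\int q^2\sigma+O(\cL+\eps\sqrt\cL)$.
\end{lem}

\begin{proof}
Let $v=\alpha p-\beta q$. We insert $\dot\alpha=\int q\,\d_tu+\dot m\beta$ and $\dot\beta=\int p\,\d_tu+\dot m\int u\,\d_mp$ in $\dot G=\im(\bar\alpha\dot\beta-\bar\beta\dot\alpha)$. By \eqref{eq:ueq},
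\begin{equation*}
\dot G=-(Lu,v)+2m(\sigma u,v)+\dot m\im\Big(\bar\alpha\int u\,\d_mp\Big).
\end{equation*}
In the last term $u$ may be replaced by $w$, because $q$ and $\d_mp$ are real. This term is therefore $O(\eps\sqrt\cL)$. For the first term, $Lq=0$, \eqref{eq:p}, $\int wq=0$ and \eqref{eq:sizes} give
\begin{equation*}
(Lu,v)=(w,\alpha Lp)=\int\rho\,(q^2+2mqp)=\int\sigma\,(q^2+2mqp)+O(\cL).
\end{equation*}
For the second, the function $u\bar v-qp=-\|w\|_{L^2}^2qp+\bar\alpha wp-\bar\beta qu$ is $O(\sqrt\cL)$ in $L^2$, so that
\begin{equation*}
(\sigma u,v)=\int\sigma qp+O(\cL).
\end{equation*}
The two contributions containing $\int\sigma qp$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:sizes} we have $|\dot mG|\lesssim\eps\sqrt\cL$. Hence we can fix $C_0=C_0(m_0)$ so large that
\begin{equation}\label{eq:Lambda}
\Lambda:=\cL-2\dot mG+C_0\eps^2\simeq\cL+\eps^2.
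\end{equation}
We use \eqref{eq:Ldot} and $\ddot m=-2\eps\dot m$, and then Lemma \ref{lem:G} and \eqref{eq:sizes}, to obtain
\begin{equation*}
\dot\Lambda=-\dot m\Big(2\int q^2\sigma+2\dot G+\|\sigma\|_{L^2}^2-4\eps G\Big)
\lesssim|\dot m|\big(\cL+\eps\sqrt\cL\big)\lesssim|\dot m|\Lambda.
\end{equation*}
Since $\int_0^\infty|\dot m|\,dt=m_0$, Gronwall's lemma gives $\Lambda(t)\lesssim\Lambda(0)$ for all $t\geq0$. The projection $u\mapsto w$ is complex linear, is bounded on $H^1$ and annihilates $q$, so $\|w(0)\|_{H^1}\lesssim\delta$. By \eqref{eq:coer} and \eqref{eq:Lambda}, we conclude that
\begin{equation}\label{eq:w}
\|w(t)\|_{H^1}\lesssim\delta+\eps\qquad\text{for all }t\geq0.
\end{equation}
Choose $\theta(t)\in\R$ with $e^{\ii\theta}\alpha=|\alpha|$. As $0\leq1-|\alpha|\leq1-|\alpha|^2\leq\|w\|_{L^2}$, we have
\begin{equation*}
\|q-e^{\ii\theta}u\|_{H^1}=\|(1-|\alpha|)q-e^{\ii\theta}w\|_{H^1}\lesssim\delta+\eps.
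\end{equation*}
Multiplying by $\sqrt{2m(t)}=\sqrt{2m_0}\,e^{-\eps t}$ and recalling \eqref{eq:u}, we obtain \eqref{eq:result} with $\gamma=\theta-\Omega$.
\newline
Finally, let $\delta\leq\eps<\eps^*$, where $\eps^*\leq1/4$ is so small that \eqref{eq:w} forces $\|w(t)\|_{L^2}<1$. Then the $C^1$ function $\alpha$ never vanishes. So $\theta$, and with it $\gamma$, can be chosen $C^1$ on $[0,\infty)$, and we extend $\gamma$ to $t<0$ by its tangent line at $0$. Since $\delta+\eps\leq2\eps\leq\sqrt\eps$, the proof is complete.
\end{proof}

\end{document}
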